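\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\LDS}{{}_{\mathcal L}\mathbf{DS}}
\newcommand{\LDC}{{}_{\mathcal L}\mathbf{DC}}
\newcommand{\Z}{\mathbb{Z}}

\title{Free distributive symmetric skew lattices and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the free distributive symmetric skew lattice on a sufficiently large finite set has an unsolvable word problem, although its maximal lattice image is finite. The same is true in every variety between the left-handed distributive cancellative skew lattices and the distributive symmetric ones. Furthermore, no such variety is generated by its finite members, and the identities of its finite members are not recursively enumerable. The proof attaches a group to a system of intervals in a finite poset, lets this group act by term operations on lattice sections, and encodes an arbitrary finitely presented group in a group of this kind.
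\end{abstract}

\maketitle

\section{Introduction}

\emph{Skew lattices} are algebras $(S;\wedge,\vee)$ whose operations are associative and idempotent and satisfy absorption laws, but need not be commutative. Without commutativity, the usual descriptions of distributive lattices are no longer equivalent. The distributive laws lead to \emph{distributive} skew lattices, and the cancellation law to \emph{cancellative} ones. A cancellative skew lattice is always \emph{symmetric}: two elements commute under one operation precisely when they commute under the other. The two main families of examples, skew lattices of idempotents in rings \cite{L89} and skew Boolean algebras \cite{L90}, have all three properties. The varieties defined by these properties are studied in \cite{CKLS,KLP} and in Leech's monograph \cite{Lbook}.

Free algebras are well understood in the Boolean part of the theory. Kudryavtseva and Leech \cite{KL} described free skew Boolean algebras by pointed subsets, and Kudryavtseva \cite{Kud} described free skew Boolean intersection algebras by pointed partitions. As with distributive lattices, the finitely generated free algebras are finite, and identities can be checked in them. Outside this setting groups appear. Leech \cite{L93} used them to coordinatize skew lattices with two $\D$-classes, and he showed that the free symmetric skew lattice on two generators is infinite. Still, a finitely generated distributive skew lattice has a finite maximal lattice image. One might therefore hope for effective normal forms in free distributive symmetric, or free distributive cancellative, skew lattices. To our knowledge the word problem had not been settled for either.

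We prove that no such normal forms exist. There is a number $N$ such that, in every variety of distributive symmetric skew lattices containing the left-handed distributive cancellative ones, \emph{the free algebra on $N$ generators has an unsolvable word problem}. This algebra is not residually finite, and the $N$-variable identities true in the finite members of the variety are not recursively enumerable.

The classical result of this type is Freese's theorem on free modular lattices \cite{Fr}. Herrmann \cite{Her} treated finite modular lattices by means of Slobodskoi's theorem, which we also use, and a recent preprint of Higuchi \cite{Hig} treats orthomodular lattices. As in those works, we translate group words into identities. Here, however, the lattice image is distributive and carries no information about the group. The relations which we are able to enforce by terms are of a very special form: apart from the multiplication tables of finitely many finite groups, they say only that certain conjugates of generators commute. The main point is that such relations suffice for undecidability.

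The paper is arranged as follows. Section~\ref{s:prelim} fixes notation and proves three lemmas on distributive symmetric skew lattices. In Section~\ref{s:groups} we define \emph{interval groups} and show that certain cosets in such a group form a distributive cancellative skew lattice (Proposition~\ref{prop:model}). Section~\ref{s:moves} goes in the other direction: by Theorem~\ref{th:action}, interval groups act on lattice sections of left-handed distributive symmetric skew lattices. Together these results translate words into identities (Theorem~\ref{th:transfer}). Section~\ref{s:encoding}, which is pure group theory, encodes every finitely presented group in an interval group (Theorem~\ref{th:encoding}). It combines a variant of Mihailova's fibre product \cite{Mih} with an element that commutes with each generator of the fibre product for a different reason. The main result, Theorem~\ref{th:main}, is deduced in Section~\ref{s:free}.

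\section{Preliminaries}\label{s:prelim}

The standard facts recalled in this section can be found in \cite{L89,CKLS,KLP,Lbook}.

\subsection{Skew lattices}
A \emph{skew lattice} is a set $S$ with associative idempotent operations $\wedge$ and $\vee$ such that
\[
x\wedge(x\vee y)=x=(y\vee x)\wedge x,\qquad x\vee(x\wedge y)=x=(y\wedge x)\vee x.
\]
It is partially ordered by putting $x\leq y$ if $x\wedge y=y\wedge x=x$. It is \emph{left-handed} if $x\wedge y\wedge x=x\wedge y$ and $x\vee y\vee x=y\vee x$ for all $x,y$. We write $x\mathrel{\D}y$ if $x\wedge y\wedge x=x$ and $y\wedge x\wedge y=y$, and $x\mathrel{\R}y$ if $x\wedge y=y$ and $y\wedge x=x$. Both relations are congruences. The quotient $S/\D$ is the maximal lattice image of $S$, and $S/\R$ is its maximal left-handed image. The $\D$-class of $x$ is denoted by $[x]$.

A skew lattice is called
\begin{itemize}
\item \emph{distributive} if it satisfies $x\wedge(y\vee z)\wedge x=(x\wedge y\wedge x)\vee(x\wedge z\wedge x)$ and the identity obtained by interchanging $\wedge$ and $\vee$;
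\item \emph{symmetric} if $x\wedge y=y\wedge x$ is equivalent to $x\vee y=y\vee x$ (when these equalities hold, we say that $x$ and $y$ \emph{commute});
\item \emph{cancellative} if $y=z$ follows from $x\wedge y=x\wedge z$, $x\vee y=x\vee z$, and also from $y\wedge x=z\wedge x$, $y\vee x=z\vee x$.
\end{itemize}
Each condition defines a variety, and cancellative skew lattices are symmetric. Let $\DS$ be the variety of distributive symmetric skew lattices, $\LDS$ the subvariety of its left-handed members, and $\LDC$ the variety of left-handed distributive cancellative skew lattices. Thus $\LDC\subseteq\LDS\subseteq\DS$.

\subsection{The left-handed case}
In a left-handed skew lattice we write
\[
xy=x\wedge y,\qquad x+y=y\vee x.
\]
Note the reversal in the second formula. The axioms now say that both operations are associative and idempotent and that
\begin{equation}\label{eq:axioms}
\begin{gathered}
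xyx=xy,\qquad x(y+x)=x=(x+y)x,\\
x+y+x=x+y,\qquad x+yx=x=xy+x.
\end{gathered}
\end{equation}
We use the following rules without comment:
\[
x\leq y\iff yx=x\iff x+y=y;\qquad [x]\leq[y]\iff xy=x\iff y+x=y.
\]
In particular $xy\leq x\leq x+y$, and comparable elements of one $\D$-class are equal. Distributivity takes the form
\[
x(y+z)=xy+xz,\qquad x+yz=(x+y)(x+z).
\]
So in a member of $\LDS$ the maps $y\mapsto xy$ and $y\mapsto x+y$ are endomorphisms, and hence preserve order. Interchanging product and sum preserves all these axioms, reverses the order and interchanges the two cancellation laws. This is the \emph{duality} referred to below.

\begin{lemma}\label{lem:basic}
Let $S\in\LDS$. The following statements and their duals hold in $S$.
\begin{enumerate}
\item If $m\leq x,y$ and $[m]=[x]\wedge[y]$, then $x$ and $y$ commute and $xy=m$.
\item If $x\leq x'$ and $[x']\leq[x]\vee[y]$, then $xy\leq x'y$.
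\item Suppose that $x$ and $y$ commute, $m\leq x+y$, $[m]=[xy]$ and $xm=ym=xy$. Then $m=xy$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $xym=m$, we have $m\leq xy$. These elements are $\D$-related, so $m=xy$. Likewise $m=yx$.

(2) Put $j=x'+y$ and $y'=jy$. Then $x,x',y'\leq j$ and $[j]=[x]\vee[y']=[x']\vee[y']$. By the dual of (1), $y'$ commutes with $x$ and with $x'$. Hence
\[
xy=xy'=y'x\leq y'x'=x'y'=x'y.
\]

(3) Put $z=m+x$. Then $[z]=[x]$ and $z,y\leq x+y$, so $z$ and $y$ commute by the dual of (1). Now $zy=zxy=zxm=zm=m$. Thus $m=yz\leq y$, and $m=ym=xy$.
\end{proof}

\subsection{Sections}
Let $P$ be a finite poset and $L$ the lattice of all its down-sets, including $\varnothing$ and $P$. Unless stated otherwise, $U,V,W$ denote elements of $L$, and $U'=P\setminus U$. Let $S\in\LDS$ and let $\lambda\colon L\to S/\D$ be a lattice homomorphism. A \emph{section} over $\lambda$ is an order-preserving map $c\colon L\to S$, $V\mapsto c_V$, with $[c_V]=\lambda(V)$ for all $V$. By Lemma~\ref{lem:basic}(1),
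\[
c_Uc_V=c_{U\cap V},\qquad c_U+c_V=c_{U\cup V}.
\]
Sections considered together are always over the same $\lambda$.

\begin{lemma}\label{lem:new}
Let $d$ be a section, let $J\in L$, and let $y\colon L\to S$ preserve order. If $[y_V]=\lambda(V\cup J)$ for all $V$, then $V\mapsto y_Vd_V$ is a section. If $[y_V]=\lambda(V\cap J)$ for all $V$, then $V\mapsto y_V+d_V$ is a section.
\end{lemma}

\begin{proof}
In the first case $[y_Vd_V]=\lambda(V)$. If $V\subseteq W$, then $[y_W]=[y_V]\vee[d_W]$, so Lemma~\ref{lem:basic}(2) gives $y_Vd_V\leq y_Vd_W\leq y_Wd_W$. The second case is dual.
\end{proof}

For $U\subseteq W$, the map $y\mapsto c_U+c_Wy=c_W(c_U+y)$ retracts $S$ onto the set of elements between $c_U$ and $c_W$; compare the midpoints of \cite{KLP}. Its kernel does not depend on $c$.

\begin{lemma}\label{lem:proj}
For sections $c,d$, down-sets $U\subseteq W$ and $y\in S$ we have
\[
c_U+c_W(d_U+d_Wy)=c_U+c_Wy.
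\]
\end{lemma}

\begin{proof}
The left-hand side is $c_U+c_Wd_U+c_Wd_Wy$. Here $c_Wd_W=c_W$, and $c_U+c_Wd_U=c_U$ because $[c_Wd_U]=[c_U]$.
\end{proof}

\subsection{Groups}
Groups act on the right, $g^w=w^{-1}gw$, and $[g,h]=g^{-1}h^{-1}gh$. We need two undecidability results.

\begin{theorem}\label{th:known}\mbox{}
\begin{enumerate}
\item {\rm(Novikov \cite{Nov}, Boone \cite{Boone})} There is a finitely presented group with an unsolvable word problem.
\item {\rm(Slobodskoi \cite{Slo}; see \cite[Theorem 2.1]{BW})} There is a finitely presented group for which the set of words that are trivial in all finite quotients is not recursively enumerable.
\end{enumerate}
\end{theorem}

\section{Interval groups and their cosets}\label{s:groups}

\subsection{Interval groups}
An \emph{interval system} consists of a finite poset $P$ and a finite set of \emph{letters}. Each letter $\ell$ has \emph{ends} $p_\ell<q_\ell$ in $P$ and carries a finite group $G_\ell$. We require that no letter is nested in another:
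\begin{equation}\label{eq:nest}
p_k\leq p_\ell\ \text{ and }\ q_\ell\leq q_k\quad\text{imply}\quad k=\ell.
\end{equation}
Let $F$ be the free product of the groups $G_\ell$. The \emph{interval group} $G$ of the system is the quotient of $F$ by the following relations, in which $g\in G_k$ and $h\in G_\ell$:
\begin{enumerate}[(R1)]
\item $[g,h]=1$, if $p_\ell\not\leq q_k$;
\item $[g^w,h]=1$, if $q_k$ and $q_\ell$ are incomparable and $w\in\langle G_i\colon q_i\not\geq q_k,\ q_i\not\geq q_\ell\rangle$;
\item $[g^w,h]=1$, if $p_k$ and $p_\ell$ are incomparable and $w\in\langle G_i\colon p_i\not\leq p_k,\ p_i\not\leq p_\ell\rangle$.
\end{enumerate}
The letters $i$ allowed in (R2) or (R3) are called \emph{admissible} for that relation. Reversing the order of $P$ interchanges (R2) and (R3) and does not change $G$.

A letter \emph{lies in} a subset $Y\subseteq P$ if both its ends do. A down-set $V$ \emph{cuts} $\ell$ if $p_\ell\in V$ and $q_\ell\notin V$. Otherwise $\ell$ lies in $V$ or in $V'$. Since a down-set containing $q_\ell$ contains $p_\ell$,
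\begin{equation}\label{eq:diamond}
\text{a letter lying in $(U\cup V)\setminus(U\cap V)$ is cut neither by $U$ nor by $V$.}
\end{equation}

For $Y\subseteq P$, let $\pi_Y$ be the endomorphism of $F$ which fixes $G_\ell$ if $\ell$ lies in $Y$ and kills $G_\ell$ otherwise. Then $\pi_Y\pi_Z=\pi_{Y\cap Z}$. Each $\pi_Y$ sends a relator to a relator or to $1$, so it is defined on $G$. Adapting a term from \cite{ABO}, we call a quotient $\Gamma$ of $G$ \emph{retractable} if all $\pi_Y$ are defined on $\Gamma$. We then put $\Gamma_Y=\pi_Y(\Gamma)$. Every finite quotient $G/K$ is an image of a finite retractable one, namely $G/\bigcap_Y\pi_Y^{-1}(K)$.

\begin{lemma}\label{lem:group}
Let $\Gamma$ be a retractable quotient of $G$.
\begin{enumerate}
\item The subgroups $\Gamma_U$ and $\Gamma_{U'}$ commute elementwise.
\item Let $Y,Z$ be two down-sets or two up-sets, and let $g\in\Gamma_{Y\cup Z}$. Then
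\[
g=\pi_Y(g)\,\pi_{Y\cap Z}(g)^{-1}\,\pi_Z(g).
\]
In particular, $\Gamma_{Y\cup Z}=\Gamma_Y\Gamma_Z$.
\item The subgroups $K_V=\Gamma_V\Gamma_{V'}$, $V\in L$, have trivial intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from (R1).

(2) By duality, let $Y,Z$ be down-sets. Every letter lying in $Y\cup Z$ lies in $Y$ or in $Z$. Let $N_1$ be generated by the $\Gamma_{Y\cap Z}$-conjugates of the groups $G_k$ with $q_k\in Y\setminus Z$. Define $N_2$ in the same way from the $G_\ell$ with $q_\ell\in Z\setminus Y$. For such $k,\ell$ the ends $q_k,q_\ell$ are incomparable, and all letters lying in $Y\cap Z$ are admissible. By (R2), $N_1$ commutes with $N_2$. Hence $g=n_1n_2h$ with $n_i\in N_i$ and $h\in\Gamma_{Y\cap Z}$. Now $\pi_Y(g)=n_1h$, $\pi_{Y\cap Z}(g)=h$ and $\pi_Z(g)=n_2h$.

(3) If $g\in K_V$, then $g=\pi_V(g)\pi_{V'}(g)$. Suppose that $U\subset V$ and $V\setminus U$ is a single point. No letter lies in $V\setminus U$, so applying $\pi_{U'}$ gives $\pi_{U'}(g)=\pi_{V'}(g)$. If $g$ belongs to every $K_V$, we follow a maximal chain of $L$ and obtain $g=\pi_P(g)=\pi_\varnothing(g)=1$.
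\end{proof}

\subsection{The skew lattice of cosets}
Let $\Gamma$ be a retractable quotient of $G$. Let $S(\Gamma)$ be the disjoint union of the sets $\Gamma/K_U$, $U\in L$, and write $(g,U)$ for the element $gK_U$ of $\Gamma/K_U$. We define
\[
(g,U)(h,V)=\bigl(g\,\pi_U(g^{-1}h),\,U\cap V\bigr),\qquad
(g,U)+(h,V)=\bigl(g\,\pi_{U'}(g^{-1}h),\,U\cup V\bigr).
\]

\begin{proposition}\label{prop:model}
These operations are well defined, and $S(\Gamma)\in\LDC$. The $\D$-classes of $S(\Gamma)$ are the sets $\Gamma/K_U$.
\end{proposition}

\begin{proof}
Reversing $P$ and passing to complements interchanges the two operations. It is therefore enough to check one statement from each dual pair.

Multiplying $g$ on the right by an element of $\Gamma_U$ does not change $g\pi_U(g^{-1}h)$. Multiplying $g$ by $k\in\Gamma_{U'}$ multiplies this expression on the right by $k$, by Lemma~\ref{lem:group}(1), and $k\in K_{U\cap V}$. Finally, $\pi_U(K_V)\subseteq K_{U\cap V}$. So the product is well defined. Left multiplication by $\Gamma$ preserves both operations, which allows us to take any one representative to be $1$.

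Let $x=(1,U)$, $y=(h,V)$ and $z=(k,W)$. Both $(xy)z$ and $x(yz)$ have the representative $\pi_U(h)\pi_{U\cap V}(h^{-1}k)$. Both $x(y+z)$ and $xy+xz$ have the representative $\pi_U(h)\pi_{U\setminus V}(h^{-1}k)$. Next, $xy=x$ if and only if $U\subseteq V$. This gives idempotency, $xyx=xy$ and $x(y+x)=x$, and it identifies the $\D$-classes. Finally, $(x+y)x$ has a representative in $\Gamma_{U'}$, so it equals $x$. By \eqref{eq:axioms}, $S(\Gamma)$ is a left-handed distributive skew lattice.

\emph{Symmetry.} Let $x=(g,U)$ and $y=(h,V)$ satisfy $xy=yx=m$. We may take $m=(1,U\cap V)$. Since $x=m+x$ and $y=m+y$, we may choose $g,h\in\Gamma_{U'\cup V'}$. By Lemma~\ref{lem:group}(2), $g^{-1}h\in\Gamma_{U'}\Gamma_{V'}$. So $x$ and $y$ have a common representative, and $x+y=y+x$.

\emph{Cancellation.} Let $x\in\Gamma/K_U$, and suppose that $xy=xz$ and $y+x=z+x=j$. As $L$ is distributive, $y$ and $z$ belong to the same class $\Gamma/K_V$. Put $x'=jx$. By the dual of Lemma~\ref{lem:basic}(1), $x'$ commutes with $y$ and with $z$. Moreover, $x'y=x'xy=x'xz=x'z$. Call this element $m$. Then both $y$ and $z$ lie between $m$ and $j$. The formula for $jm=m$ shows that $m$ and $j$ have a common representative, which we take to be $1$. If $y=(h,V)$, then
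\[
y=m+jy=\bigl(\pi_{(U\cup V)\setminus(U\cap V)}(h),V\bigr)=(1,V)
\]
by \eqref{eq:diamond}. In the same way $z=(1,V)$.
\end{proof}

\begin{example}
Let $P$ be the chain $1<2<3$, with a letter $k$ having ends $1,2$ and a letter $\ell$ having ends $2,3$. There are no relations, so $G=G_k*G_\ell$. Apart from a least and a greatest element, $S(G)$ consists of the two classes $G/G_\ell$ and $G/G_k$. The comparability graph on these classes is the Bass--Serre tree of the free product.
\end{example}

Given a letter $\ell$, put $\pi_\ell=\pi_{\{p_\ell,q_\ell\}}$. By \eqref{eq:nest}, this map kills all other letters. We also put
\[
V^-=V\setminus{\uparrow}p_\ell,\qquad V^+=V\cup{\downarrow}q_\ell,
\]
where ${\uparrow}p$ and ${\downarrow}p$ are the principal up-set and down-set of $p$. The down-sets $V^-$ and $V^+$ do not cut $\ell$. If $V$ does not cut $\ell$, then one of them equals $V$. By \eqref{eq:nest},
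\begin{equation}\label{eq:only}
\text{no letter other than $\ell$ both lies in $V^+\setminus V^-$ and is cut by $V$.}
\end{equation}

\begin{lemma}\label{lem:step}
In $S(\Gamma)$ we have $(g,V^-)+(g,V^+)(h,V)=\bigl(g\,\pi_\ell(g^{-1}h),V\bigr)$.
\end{lemma}

\begin{proof}
The left-hand side is $(g\pi_Y(g^{-1}h),V)$, where $Y=V^+\setminus V^-$. If $V$ does not cut $\ell$, then $Y\subseteq V$ or $Y\subseteq V'$, and both sides equal $(g,V)$.

Suppose that $V$ cuts $\ell$. Then $\ell$ lies in $Y$. By \eqref{eq:only}, any other letter $k$ lying in $Y$ lies in $V$ or in $V'$. In the first case $p_k\geq p_\ell$, so $q_k\not\leq q_\ell$ by \eqref{eq:nest}. Also $q_\ell\not\leq q_k$, because $q_\ell\notin V$. Thus $G_k$ commutes with $G_\ell$ by (R2). In the second case the same follows from (R3). Hence $\pi_Y(g^{-1}h)\in\pi_\ell(g^{-1}h)K_V$.
\end{proof}

\section{Moves on sections}\label{s:moves}

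Throughout this section an interval system is fixed, with $P$, $L$, $F$ and $G$ as above.

\subsection{States and moves}\label{sub:states}
Let $S\in\LDS$, let $\lambda\colon L\to S/\D$ be a homomorphism, and let $o$ be a section over $\lambda$. For $U\subseteq W$ we consider the endomorphism
\[
\theta_{U,W}(y)=o_U+o_Wy=o_W(o_U+y)
\]
of $S$. By Lemma~\ref{lem:proj}, for every section $c$,
\begin{equation}\label{eq:kernel}
\theta_{U,W}(y)=\theta_{U,W}(z)\iff c_U+c_Wy=c_U+c_Wz.
\end{equation}
In particular, $\theta_{U,W}$ is injective on the elements between $c_U$ and $c_W$.

For a letter $\ell$ and sections $c,d$ we define
\begin{equation}\label{eq:star}
(c*_\ell d)_V=c_{V^-}+c_{V^+}d_V=c_{V^+}(c_{V^-}+d_V).
\end{equation}
Two applications of Lemma~\ref{lem:new} show that $c*_\ell d$ is a section. It agrees with $c$ at every $V$ which does not cut $\ell$, in particular at all $V^-$ and $V^+$. Hence
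\begin{equation}\label{eq:twice}
(c*_\ell d)*_\ell d'=c*_\ell d'.
\end{equation}

Put $A={\downarrow}p_\ell$ and $B=P\setminus{\uparrow}q_\ell$. A section $d$ is \emph{$\ell$-pure} if
\begin{equation}\label{eq:pure}
o_A+d_V=o_A+o_V\quad\text{and}\quad o_Bd_V=o_Bo_V\quad\text{for all }V.
\end{equation}
Suppose that for each letter $\ell$ and each $g\in G_\ell$ we are given an $\ell$-pure section $d^{\ell,g}$, with $d^{\ell,1}=o$. A \emph{state} is a pair $(c,a)$, where $c$ is a section, $a=(a_\ell)\in\prod_\ell G_\ell$, and
\[
c=c*_\ell d^{\ell,a_\ell}\quad\text{for every letter }\ell.
\]
For example, $(o,1)$ is a state. The \emph{move} by $g\in G_\ell$ replaces $a_\ell$ by $a_\ell g$ and $c$ by $c*_\ell d^{\ell,a_\ell g}$.

\begin{lemma}\label{lem:move}
Let $(c',a')$ be obtained from a state $(c,a)$ by a move by $g\in G_\ell$.
\begin{enumerate}
\item If $V$ does not cut $\ell$, then $c'_V=c_V$.
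\item If $U\subseteq W$ and $\ell$ does not lie in $W\setminus U$, then $\theta_{U,W}(c'_V)=\theta_{U,W}(c_V)$ for all $V$.
\item The pair $(c',a')$ is a state, and the moves define an action of $F$ on states.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) was noted above.

(2) We have $p_\ell\in U$ or $q_\ell\notin W$. So $o_U=o_U+o_A$ or $o_W=o_Wo_B$. In either case \eqref{eq:pure} gives $\theta_{U,W}(d_V)=\theta_{U,W}(o_V)$ for every $\ell$-pure $d$. Both $c$ and $c'$ have the form $c*_\ell d$ with $d$ being $\ell$-pure. It remains to apply the endomorphism $\theta_{U,W}$ to \eqref{eq:star}.

(3) The condition on a state for the letter $\ell$ holds by \eqref{eq:twice}. By \eqref{eq:kernel}, the condition for another letter $k$ says that
\[
\theta_{V^-,V^+}(c_V)=\theta_{V^-,V^+}(d^{k,a_k}_V)\quad\text{for all }V,
\]
where $V^-$ and $V^+$ are formed with respect to $k$. By \eqref{eq:only}, either (1) or (2) shows that the move does not change the left-hand side. So $(c',a')$ is a state. By \eqref{eq:twice} each $G_\ell$ acts on states, and hence so does $F$.
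\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(c,a)$ be a state, let $w\in F$, and let $(c',a')=(c,a)w$.
\begin{enumerate}
\item Suppose that $U\subseteq W$ and $\pi_{W\setminus U}(w)=1$ in $F$. Then $\theta_{U,W}(c'_V)=\theta_{U,W}(c_V)$ for all $V$. If, moreover, $c$ and $c'$ agree at $U$ and at $W$, then they agree at every $V$ between $U$ and $W$.
\item If $c$ and $c'$ agree at $U\cap V$ and at $U\cup V$, then they agree at $U$ and at $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Record for each state the map $V\mapsto\theta_{U,W}(c_V)$ together with the $a_\ell$ for $\ell$ lying in $W\setminus U$. A move by a letter not lying in $W\setminus U$ does not change the record, by Lemma~\ref{lem:move}(2). A move by a letter lying in $W\setminus U$ changes the record in a way that depends only on the record, since $\theta_{U,W}$ is an endomorphism. So $(c,a)w$ and $(c,a)\pi_{W\setminus U}(w)$ have the same record. This proves the first claim. The second follows from \eqref{eq:kernel}.

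(2) By \eqref{eq:diamond} and Lemma~\ref{lem:move}, no move changes $\theta_{U\cap V,U\cup V}(c_U)$. So $c'_U=c_U$ by \eqref{eq:kernel}, and similarly for $V$.
\end{proof}

\subsection{The action of the interval group}

\begin{theorem}\label{th:action}
The action of $F$ on states factors through $G$.
\end{theorem}

\begin{proof}
Let $r$ be a relator and $(c',a')=(c,a)r$. The image of $r$ in $\prod_\ell G_\ell$ is trivial, so $a'=a$. The sections $c$ and $c'$ agree at $\varnothing$ and at $P$, which cut no letter. We show that $c'=c$.

\textbf{Case 1:} $r$ comes from (R1). Put $U={\downarrow}q_k$. Then $k$ lies in $U$ and $\ell$ lies in $U'$. Hence $c'_U=c_U$ and $\pi_U(r)=\pi_{U'}(r)=1$. By Lemma~\ref{lem:rigid}(1), the sections agree at every down-set comparable with $U$. So for any $Y\in L$ they agree at $Y\cap U$ and at $Y\cup U$. By Lemma~\ref{lem:rigid}(2), they agree at $Y$.

\textbf{Case 2:} $r$ comes from (R2). Put $U=P\setminus{\uparrow}q_\ell$, $V=P\setminus{\uparrow}q_k$ and $W=U\cup V$. All letters of $r$ lie in $W$, so the sections agree at every down-set containing $W$. Also $\pi_U(r)=\pi_V(r)=1$.

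Let $m=c'_{U\cap V}$. Then $c_\varnothing\leq m\leq c_W=c_U+c_V$, and hence $c_\varnothing\leq c_Um$. By Lemma~\ref{lem:rigid}(1) and \eqref{eq:kernel},
\[
c_Um=c_\varnothing+c_Um=c_\varnothing+c_Uc_{U\cap V}=c_Uc_V.
\]
In the same way $c_Vm=c_Uc_V$. Lemma~\ref{lem:basic}(3) gives $m=c_{U\cap V}$.

By Lemma~\ref{lem:rigid}(2), the sections agree at $U$ and at $V$. By Lemma~\ref{lem:rigid}(1), they agree at all down-sets contained in $U$ or in $V$. Since sections preserve joins, they agree at all down-sets contained in $W$. Thus for any $Y\in L$ they agree at $Y\cap W$ and at $Y\cup W$, and therefore at $Y$.

\textbf{Case 3:} $r$ comes from (R3). The definitions of Subsection~\ref{sub:states} are unchanged if we dualize $S$, reverse $P$ and pass to complements. So this case follows from Case~2.
\end{proof}

\subsection{From words to identities}

\begin{theorem}\label{th:transfer}
For every interval system there are a number $N$ and an algorithm which assigns to each $w\in F$ a finite set $\Sigma(w)$ of skew lattice identities in $N$ variables, so that the following hold.
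\begin{enumerate}
\item If $\Sigma(w)$ fails in some $S\in\DS$, then $w\neq1$ in some quotient of $G$, which may be taken finite if $S$ is finite.
\item If $w\neq1$ in some quotient of $G$, then $\Sigma(w)$ fails in some $S\in\LDC$, which may be taken finite if the quotient is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ depends only on the order relations between the ends of the letters. After embedding $P$ in its power set, we may thus assume that $P$ is a finite Boolean lattice. Then $L$ is a free bounded distributive lattice.

Let $\mathbf F$ be the free algebra of $\LDS$ with one generator for each element $(g,V)$ of $S(G)$, where $V\in L$ and $g\in\bigcup_\ell G_\ell$. Let $N$ be the number of generators and $\varphi\colon\mathbf F\to S(G)$ the evident homomorphism. We say that a section $c$ of $\mathbf F$ \emph{lifts} $g\in G$ if $\varphi(c_V)=(g,V)$ for all $V$.

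\textbf{Step 1: the map $\lambda$.} The map $\varphi$ induces a surjection from the distributive lattice $\mathbf F/\D$ onto $L$. Choose preimages $z\leq z'$ of $\varnothing$ and $P$, and choose preimages of the free generators of $L$ between $z$ and $z'$. This choice extends to a homomorphism $\lambda\colon L\to\mathbf F/\D$ which splits the surjection.

\textbf{Step 2: lifting.} Let $g\in G_\ell$. We construct a section lifting $g$, in the manner of Leech's construction of lattice sections \cite{L89}. For each $V$ choose $y$ with $\varphi(y)=(g,V)$ and $z$ with $[z]=\lambda(V)$. Then $y_V=yz+z$ has both properties. Define recursively
\[
c_V=c_{V\setminus\{p_1\}}+\dots+c_{V\setminus\{p_s\}}+y_V,
\]
where $p_1,\dots,p_s$ are the maximal elements of $V$. By induction, $[c_V]=\lambda(V)$ and $\varphi(c_V)=(g,V)$. Again by induction, $c_{V\setminus\{p_i,p_j\}}$ lies below the $i$th and $j$th summands. These summands commute by Lemma~\ref{lem:basic}(1). So any of the first $s$ summands can be moved to the front, and therefore lies below $c_V$. Thus $c$ is a section. Let $o$ be a section lifting $1$.

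\textbf{Step 3: purity.} Let $c$ lift $g\in G_\ell\setminus\{1\}$, and let $A,B$ be as in \eqref{eq:pure}. By Lemma~\ref{lem:new}, the formulas
\[
c'_V=c_Bo_V+c_V,\qquad d_V=(c'_A+o_V)c'_V
\]
define sections. We have $o_Bc'_V=o_Bo_V+o_Bc_V=o_Bo_V$ for all $V$. Hence
\[
o_Bd_V=o_B(o_A+o_V)o_V=o_Bo_V,\qquad o_A+d_V=(o_A+o_V)(o_A+c'_V)=o_A+o_V.
\]
So $d$ is $\ell$-pure. Since $\pi_B(g)=\pi_{A'}(g)=1$, we have $(g,B)(1,V)=(g,B\cap V)$ and $(g,A)+(1,V)=(g,A\cup V)$. It follows that $c'$ and $d$ also lift $g$. Put $d^{\ell,g}=d$ and $d^{\ell,1}=o$.

\textbf{Step 4: the identities.} Fix terms representing the finitely many elements $o_V$ and $d^{\ell,g}_V$. Given $w\in F$, let $c^w$ be the section in the state $(o,1)w$. Terms for the elements $c^w_V$ can be computed from $w$ by \eqref{eq:star}. With these terms written in the operations $\wedge$ and $\vee$, put
\[
\Sigma(w)=\{\,c^w_V\wedge o_V=o_V\colon V\in L\,\}.
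\]

Suppose that $\Sigma(w)$ fails in $S\in\DS$ under some evaluation. Then the values of $c^w_V$ and $o_V$ are not $\R$-related for some $V$. So the induced homomorphism $\mathbf F\to S/\R$ separates these elements. The images of $o$ and of the $d^{\ell,g}$ satisfy the assumptions of Subsection~\ref{sub:states} in $S/\R$. By Theorem~\ref{th:action}, $G$ acts on the resulting set of states, and $w$ moves the initial state. This set is finite if $S$ is finite. This proves (1).

For (2), we claim that $c^w$ lifts $w$. The state $(o,1)w$ has $a_\ell=\pi_\ell(w)$. If $c^w$ lifts $w$ and $g\in G_\ell$, then by Lemma~\ref{lem:step} the section $c^{wg}$ lifts $w\,\pi_\ell(w^{-1}a_\ell g)=wg$. The claim follows by induction. Now let $w\neq1$ in a quotient $\Gamma$ of $G$. We may take $\Gamma$ to be retractable, keeping it finite if it was finite. The composite $\mathbf F\to S(G)\to S(\Gamma)$ sends $c^w_V\wedge o_V$ to $(w,V)$ and $o_V$ to $(1,V)$. By Lemma~\ref{lem:group}(3), these differ for some $V$. So $\Sigma(w)$ fails in $S(\Gamma)$.
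\end{proof}

\section{Encoding finitely presented groups}\label{s:encoding}

Our aim in this section is the following result.

\begin{theorem}\label{th:encoding}
For every finitely presented group $\Pi$ there are an interval group $G$ and an algorithm which assigns to each word $w$ in the generators of $\Pi$ an element $w^\sharp\in F$ such that
\begin{enumerate}
\item $w=1$ in $\Pi$ if and only if $w^\sharp=1$ in $G$;
\item $w=1$ in all finite quotients of $\Pi$ if and only if $w^\sharp=1$ in all finite quotients of $G$.
\end{enumerate}
\end{theorem}

\subsection{Square presentations}
A \emph{square presentation} is one of the form
\begin{equation}\label{eq:square}
Q=\bigl\langle s_l\ (l\in\Z_r)\bigm| s_l^2=1,\ \ s_{\sigma(k,0,0)}s_{\sigma(k,1,0)}=s_{\sigma(k,0,1)}s_{\sigma(k,1,1)}\ (k\in\Z_m)\bigr\rangle,
\end{equation}
where $\sigma\colon\Z_m\times\Z_2\times\Z_2\to\Z_r$ is surjective.

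\begin{lemma}\label{lem:square}
For every finitely presented group $\Pi$ there are a group $Q$ with a square presentation and a computable map $w\mapsto w^*$ from words over $\Pi$ to words of even length in the $s_l$, with the following property. The word $w$ is trivial in $\Pi$ (respectively, in all finite quotients of $\Pi$) if and only if $w^*$ is trivial in $Q$ (respectively, in all finite quotients of $Q$).
\end{lemma}

\begin{proof}
Take a symbol $s$, and two symbols $a',a''$ for each generator $a$ of $\Pi$. Let $\hat w$ be obtained from $w$ by replacing $a$ with $a'a''$ and $a^{-1}$ with $a''a'$. Let $Q$ be generated by these symbols, subject to the relations that each has square $1$ and that $\hat\rho$ is central for each relator $\rho$ of $\Pi$. Put $w^*=[\hat w,s]$.

Centrality is expressed by relations $y^{u_1\cdots u_j}=y$ between generators. Such a relation can be replaced by the relations $y_{i-1}u_i=u_iy_i$, $1\leq i\leq j$, where $y_0=y_j=y$ and the other $y_i$ are new generators with square $1$. Adding trivial relations $yy=yy$ if necessary, we obtain a square presentation.

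If $w^*\neq1$ in a quotient $\bar Q$ of $Q$, then $w\mapsto\hat w$ defines a homomorphism from $\Pi$ to $\bar Q$ modulo its centre which does not kill $w$. Conversely, let $w\neq1$ in a quotient $\bar\Pi$ of $\Pi$. Let $\bar\Pi$ act on $\bar\Pi\cup\{\infty\}$ by right multiplication, fixing $\infty$. Every permutation is a product of two permutations with square $1$. Use this to interpret $a'$ and $a''$, and interpret $s$ as the transposition of $1$ and $\infty$. We obtain an action of $Q$ in which $w^*\neq1$. Both constructions preserve finiteness.
\end{proof}

\subsection{The interval system}
Fix a presentation \eqref{eq:square} and put $n=4m$. The letters are
\[
t,\quad x,\quad e,\quad h_1,\dots,h_4,\quad b_1,\dots,b_n,\quad f_1,\dots,f_n.
\]
Each $G_\ell$ is cyclic, and its generator is also denoted by $\ell$. The orders of $h_1$ and $h_4$ are $m$ and $r$, and all other letters have order $2$.

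The poset $P$ consists of distinct points $p_\ell$ and $q_\ell$. The order among the $p_\ell$ is generated by
\begin{gather*}
p_t<p_{h_1}<p_{h_2},p_{h_3}<p_x,\qquad p_t<p_{h_4}<p_x,\\
p_t<p_{b_1}<\dots<p_{b_n}<p_e,\qquad p_{b_i}<p_{f_i},\qquad p_{f_1}<\dots<p_{f_n},
\end{gather*}
and the order among the $q_\ell$ is generated by
\begin{gather*}
q_t<q_{h_1}<q_{h_2}<q_{h_3}<q_{h_4}<q_{b_i}<q_{f_i},\\
q_{f_1}<\dots<q_{f_{n-1}},\qquad q_{b_n},q_{f_{n-1}}<q_x,q_e<q_{f_n}.
\end{gather*}
Here $1\leq i\leq n$, and an inequality next to a list of two points applies to both. No $q_k$ is below any $p_\ell$. Finally, $p_\ell<q_k$ unless $(\ell,k)$ is one of the pairs
\begin{equation}\label{eq:gaps}
(x,t),\quad(f_j,t),\quad(f_j,h_i),\quad(f_j,b_i)\text{ with }i<j,\quad(f_j,f_i)\text{ with }i<j-1.
\end{equation}
This list is closed under increasing $p_\ell$ and decreasing $q_k$, so we have defined a partial order. If $p_k<p_\ell$, then $q_k<q_\ell$, except when $k$ and $\ell$ are both among the $b_i$, in which case $q_k$ and $q_\ell$ are incomparable. So \eqref{eq:nest} holds.

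Let $G$ be the interval group of this system, and put $H=\langle h_1,\dots,h_4\rangle$. By (R1), the pairs \eqref{eq:gaps} commute. From (R3) we obtain:
\begin{enumerate}[(a)]
\item $\langle x,H\rangle$ commutes with $e$, all $b_i$ and all $f_i$;
\item $e$ commutes with all $f_i$;
\item $f_j^w$ commutes with $b_k$, if $j<k$ and $w\in\langle f_{j+1},\dots,f_n\rangle$;
\item $h_2$ and $h_2^x$ commute with $h_3$.
\end{enumerate}
From (R2) we obtain:
\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item $b_j^w$ commutes with $b_k$, if $j\neq k$ and $w\in\langle t,H\rangle$;
\item $e^w$ commutes with $x$, if $w\in\langle t,H,b_1,\dots,b_n,f_1,\dots,f_{n-1}\rangle$.
\end{enumerate}
The absence of $f_n$ from (f) is essential.

\subsection{An element with a large centralizer}
Put $Z=\Z_m\times\Z_2\times\Z_2\times\Z_r$ and let $D=\{z_1,\dots,z_n\}\subseteq Z$ be the graph of $\sigma$. For $z_j=(k,i,i',l)$ we define
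\[
g_j=h_2^{i}h_3^{i'}h_1^{k}h_4^{l},\qquad x_j=x^{g_j},\qquad t_j=t^{g_j},\qquad\beta_j=b_j^{t_j}.
\]
Finally, let
\[
\omega=\beta_1\,f_1\cdots f_n\,\beta_1\cdots\beta_n,\qquad u=e^\omega.
\]

\begin{lemma}\label{lem:central}
The element $u$ commutes with $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
By (e), the $\beta_k$ commute with each other. Since $x_j$ commutes with $t_j$ and with $b_j$, it commutes with $\beta_j$. The group $\langle f_1,\dots,f_n\rangle$ commutes with $e$, all $x_k$ and all $t_k$. In particular, an element of this group which commutes with $b_k$ also commutes with $\beta_k$.

Fix $j$, and put $\tau=f_{j+1}\cdots f_n$ and $\psi=f_j^\tau$, so that $f_j\tau=\tau\psi$. By \eqref{eq:gaps}, $\tau$ commutes with $f_1,\dots,f_{j-1}$ and with $\beta_1$. The element $\psi$ commutes with $\beta_k$ for $k<j$ by \eqref{eq:gaps}, and for $k>j$ by (c). Therefore
\[
\omega=\tau\,w\,\psi\beta_j,\quad\text{where}\quad w=\beta_1f_1\cdots f_{j-1}\prod_{k\neq j}\beta_k.
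\]
Since $\tau$ commutes with $e$, we get $u=(e^w)^{\psi\beta_j}$. The word $wg_j^{-1}$ involves none of $x,e,f_n$. So $e^w$ commutes with $x_j$ by (f). As $\psi$ and $\beta_j$ also commute with $x_j$, so does $u$.
\end{proof}

Let $E$ be the free product of the groups $\langle s_l\mid s_l^2=1\rangle$. Define a homomorphism $\kappa\colon E\to G$ by $\kappa(s_l)=x^{h_4^l}$. The next lemma is our version of Mihailova's argument.

\begin{lemma}\label{lem:mih}
If $w\in E$ is trivial in $Q$, then $\kappa(w)\in\langle x_1,\dots,x_n\rangle$. Consequently, $\kappa(w)$ commutes with $u$.
\end{lemma}

\begin{proof}
Let $\tilde E$ be the free product of groups of order $2$ with generators $y_{kii'}$, where $(k,i,i')\in\Z_m\times\Z_2\times\Z_2$. Let $K$ be the normal closure in $\tilde E$ of the elements $\rho_k=y_{k00}y_{k10}y_{k11}y_{k01}$. The surjection $\nu\colon\tilde E\to E$, $y_{kii'}\mapsto s_{\sigma(k,i,i')}$, maps $K$ onto the kernel of $E\to Q$. So $w=\nu(\rho)$ for some $\rho\in K$.

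Define $\mu\colon\tilde E\to\langle x_1,\dots,x_n\rangle$ by sending $y_{kii'}$ to $x_j$, where $z_j=(k,i,i',\sigma(k,i,i'))$. Consider the up-sets $Y_1={\uparrow}p_{h_1}$ and $Y_2={\uparrow}p_{h_4}$. The letters lying in $Y_1$ are $h_1,h_2,h_3,x$, and those lying in $Y_2$ are $h_4,x$. Hence $\pi_{Y_2}\mu=\kappa\nu$ and
\[
\pi_{Y_1}\mu(\rho_k)=\bigl(x\,x^{h_2}\,x^{h_2h_3}\,x^{h_3}\bigr)^{h_1^k}.
\]
This element is trivial, because $xx^{h_2}=h_2^xh_2$ commutes with $h_3$ by (d). Thus $\pi_{Y_1}\mu(\rho)=1$, and so $\pi_{Y_1\cap Y_2}\mu(\rho)=1$. By Lemma~\ref{lem:group}(2), $\mu(\rho)=\pi_{Y_2}\mu(\rho)=\kappa(w)$. The last claim follows from Lemma~\ref{lem:central}.
\end{proof}

\subsection{A permutation representation}
We now show that $u$ does not commute with too many elements.

\begin{lemma}\label{lem:perm}
Let $w\in E$ have even length and be non-trivial in a quotient $\bar Q$ of $Q$. Then $G$ acts on a set, finite if $\bar Q$ is finite, on which $[\kappa(w),u]$ acts non-trivially.
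\end{lemma}

\begin{proof}
Let $\bar Q\times\bar Q$ act on $T=\bar Q\times\{1,2,3\}$ by $(q,i)(a,b)=(a^{-1}qb,i)$. Let $\alpha$ be the transposition of $(1,1)$ and $(1,2)$ in $T$. It commutes with the diagonal subgroup of $\bar Q\times\bar Q$. Let $\varepsilon$ interchange $(q,2)$ and $(q,3)$ for all $q$. It commutes with all of $\bar Q\times\bar Q$. For $z=(k,i,i',l)\in Z$, put
\[
\xi_z=(s_{\sigma(k,i,i')},s_l)\in\bar Q\times\bar Q.
\]
If $z\in D$, then $\xi_z$ is diagonal, so $\xi_z^\alpha=\xi_z$ on $T$.

Let $v_1,\dots,v_{n+1}$ be a basis of $\Z_2^{n+1}$. We let the letters act on the set of quadruples
\[
(z,\delta,v,y)\in Z\times\Z_2\times\Z_2^{n+1}\times T.
\]
Each letter changes at most one coordinate:
\begin{itemize}
\item $h_i$ subtracts $1$ from the $i$th component of $z$;
\item $t$ adds $1$ to $\delta$ if $z\in D$;
\item $b_i$ adds $\delta v_i$ to $v$;
\item $f_i$ applies to $v$ the linear map which sends $v_i$ to $v_i+v_{i+1}$ and fixes the other basis vectors;
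\item $e$ applies $\varepsilon$ to $y$ if $v=v_{n+1}$;
\item $x$ applies $\xi_z^\alpha$ to $y$ if $(\delta,v)=(0,0)$, and applies $\xi_z$ to $y$ otherwise.
\end{itemize}
This defines an action of $F$. We verify all the relations of $G$.

\textbf{Step 1: relations (R1).} The letter $t$ acts only when $z\in D$, and there the action of $x$ does not depend on $\delta$. So $x$ and $t$ commute. The other pairs in \eqref{eq:gaps} commute directly from the definitions.

\textbf{Step 2: relations (R2).} There are three kinds of pairs with incomparable upper ends.

\emph{The pair $b_j,b_k$, where $j\neq k$.} The letters $x$ and $e$ are not admissible. Conjugating any $b_i$ by a word in the other letters gives a map which adds to $v$ a vector depending only on $(z,\delta)$. Such maps commute.

\emph{The pair $f_j,b_k$, where $j<k$.} The admissible letters are among $t$, the $h_i$, the $b_i$ and $f_1,\dots,f_{j-1}$. Conjugating $b_k$ by a word in them gives a map which adds to $v$ a multiple of $v_k$ depending only on $(z,\delta)$. This map commutes with $f_j$.

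\emph{The pair $x,e$.} The admissible letters are all letters except $x,e,f_n$. They act on $(z,\delta,v)$ alone and preserve the coefficient of $v_{n+1}$. So a conjugate of $x$ by a word in them changes only $y$, and when $v=v_{n+1}$ it acts on $y$ by an element of $\bar Q\times\bar Q$. It therefore commutes with $e$.

\textbf{Step 3: relations (R3).} The point $p_t$ is below all other $p_\ell$, so $t$ does not occur in these relations. Consider the permutation groups $C_1=\langle x,H\rangle$ and $C_2=\langle e,b_1,\dots,b_n,f_1,\dots,f_n\rangle$. They commute. Indeed, the generators of $C_2$ ignore $z$, the $b_i$ and $f_i$ preserve the condition $(\delta,v)=(0,0)$, and $\varepsilon$ commutes with every $\xi_z$. This settles the pairs with one letter in each group. For a pair within one group, it allows us to ignore conjugating letters from the other. Four kinds of pairs remain.

\emph{The pair $h_i,h_4$, where $i\leq3$.} Write $Z=Z_1\times\Z_r$. For fixed $(\delta,v)$, the group $C_1$ acts on $Z\times T$ through the direct product of wreath products $(\bar Q\wr Z_1)\times(\bar Q\wr\Z_r)$, the action being conjugated by $\alpha$ when $(\delta,v)=(0,0)$. Here $h_1,h_2,h_3$ belong to the first factor and $h_4$ to the second. So every conjugate of $h_i$ in $C_1$ commutes with $h_4$.

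\emph{The pair $h_2,h_3$.} The admissible letters of $C_1$ are $x$ and $h_4$. By the preceding paragraph, the only conjugates of $h_2$ to consider are $h_2$ and $h_2^x$. The first clearly commutes with $h_3$. The second replaces $z=(k,i,i',l)$ by $(k,i+1,i',l)$ and acts on $y$ by
\[
\bigl(s_{\sigma(k,i,i')}s_{\sigma(k,i+1,i')},\,1\bigr),
\]
conjugated by $\alpha$ when $(\delta,v)=(0,0)$. By \eqref{eq:square}, this element does not depend on $i'$. So $h_2^x$ commutes with $h_3$.

\emph{The pair $e,f_j$.} No $b_i$ is admissible. All $f_i$ commute with $e$, because they fix $v_{n+1}$.

\emph{The pair $f_j,b_k$, where $j<k$.} The admissible letters of $C_2$ are $e$, the $b_i$ with $i>k$, and the $f_i$ with $i>j$. Consider the group generated by $e$ and the maps $v\mapsto v+\delta v_i$, where $k\leq i\leq n+1$. It contains $b_k$, is normalized by these admissible letters, and is centralized by $f_j$.

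We have thus defined an action of $G$.

\textbf{Step 4: the commutator.} On points with $z=0$, each $t_j$ adds $1$ to $\delta$, since $g_j^{-1}$ moves $0$ to $z_j\in D$. So on points with $(z,\delta)=(0,0)$ the element $\beta_j$ adds $v_j$ to $v$. On such points, the three factors $\beta_1$, $f_1\cdots f_n$ and $\beta_1\cdots\beta_n$ of $\omega$ give
\[
v_{n+1}\ \longmapsto\ v_1+v_{n+1}\ \longmapsto\ v_1+\dots+v_n\ \longmapsto\ 0.
\]
Hence $u=\omega^{-1}e\omega$ acts on the points $(0,0,0,y)$ by $\varepsilon$. On the same points $\kappa(s_l)$ acts by $(s_{\sigma(0,0,0)},s_l)^\alpha$. As $w$ has even length, $\kappa(w)$ acts by $\gamma=(1,w)^\alpha$. Since $w\neq1$ in $\bar Q$, the element $(1,2)\in T$ is sent to $(w,1)$ by $\gamma\varepsilon$ and to $(w,3)$ by $\varepsilon\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:encoding}]
Take $Q$ and $w^*$ from Lemma~\ref{lem:square}, and put $w^\sharp=[\kappa(w^*),u]$, regarded as a word in the letters. If $w^*$ is non-trivial in a quotient of $Q$, then $w^\sharp$ is non-trivial in a quotient of $G$ by Lemma~\ref{lem:perm}, and finiteness is preserved.

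Conversely, let $w^\sharp\neq1$ in a quotient $\Gamma$ of $G$. Let $M$ be the image of $E$ in $\Gamma$ under $\kappa$, and let $M_0$ be the image of the kernel of $E\to Q$. Then $M/M_0$ is a quotient of $Q$, finite if $\Gamma$ is finite. By Lemma~\ref{lem:mih}, $u$ centralizes $M_0$. So $w^*\neq1$ in $M/M_0$. Both claims now follow from Lemma~\ref{lem:square}.
\end{proof}

\section{Free algebras}\label{s:free}

We can now prove the main result of the paper.

\begin{theorem}\label{th:main}
There is a number $N$ such that the following hold for every variety $\mathbf V$ with $\LDC\subseteq\mathbf V\subseteq\DS$.
\begin{enumerate}
\item The free algebra of $\mathbf V$ on $N$ generators has an unsolvable word problem. In particular, the equational theory of $\mathbf V$ is undecidable.
\item The set of $N$-variable identities that hold in all finite members of $\mathbf V$ is not recursively enumerable.
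\item The free algebra of $\mathbf V$ on $N$ generators is not residually finite, and $\mathbf V$ is not generated by its finite members.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Pi$ be the direct product of the two groups of Theorem~\ref{th:known}. Each factor is a retract of $\Pi$, so $\Pi$ has both properties stated there. Apply Theorem~\ref{th:encoding} to $\Pi$, and then Theorem~\ref{th:transfer} to the resulting interval system. We obtain a number $N$ and a computable map $w\mapsto\Sigma(w^\sharp)$ such that
\begin{align*}
\Sigma(w^\sharp)\text{ holds in }\mathbf V&\iff w=1\text{ in }\Pi,\\
\Sigma(w^\sharp)\text{ holds in all finite members of }\mathbf V&\iff w=1\text{ in all finite quotients of }\Pi.
\end{align*}
Each $\Sigma(w^\sharp)$ is a finite set of $N$-variable identities, so (1) and (2) follow.

The words trivial in $\Pi$ form a recursively enumerable set, while those trivial in all finite quotients do not. So some $w\neq1$ is trivial in all finite quotients of $\Pi$. One of the identities in $\Sigma(w^\sharp)$ then fails in $\mathbf V$ but holds in all its finite members. This proves (3).
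\end{proof}

The theorem applies to distributive symmetric skew lattices, to distributive cancellative skew lattices, and to the left-handed members of either variety. Reversing both operations gives the right-handed versions. In each case the maximal lattice image of the free algebra is the free distributive lattice on $N$ generators, which is finite.

\begin{remark}
The number $N$ depends on the presentation of $\Pi$, and we have not tried to make it small. The distributive laws are used in Section~\ref{s:moves} to ensure that the maps $\theta_{U,W}$ are endomorphisms. Our argument therefore does not decide the word problem for free symmetric or free cancellative skew lattices without these laws.
\end{remark}

\end{document}
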